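\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\epsilon}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\s}{\mathfrak s}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\pair}[2]{\langle #1,#2^\vee\rangle}

\begin{document}
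\title[Kac--Moody supergroups]{Kac--Moody supergroups in prime characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In characteristic $p>2$, the contragredient Lie superalgebra of an
arbitrary symmetric matrix over $\Fp$ is shown to integrate to a
supergroup, together with all its simple modules whose highest weight
is defined over $\Fp$. The simple highest weight modules of this
supergroup are classified, and they satisfy a Steinberg tensor product
theorem. In particular, the loop supergroups of $SpO(2n|\ell)$ and
$SL(n|m)$ have positive energy modules of nonzero level which are
integrable for both even factors, something impossible over $\C$. Their
highest weights are described by two inequalities of Mullineux type.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{}

The simple modules of the basic algebraic supergroups in characteristic
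$p>2$ have been classified one family at a time. Shu and Wang \cite{SW}
did this for $SpO(2n|\ell)$, where the answer involves the combinatorics
of the Mullineux map, and they proved a Steinberg tensor product
theorem. The supergroup $GL(n|m)$ was treated in \cite{BKu, Ku} and the
exceptional ones in \cite{CSW}. Shibata \cite{Sh} extended the tensor
product theorem to a wide class of quasireductive supergroups.

Reductive groups and their simple modules are the finite case of a
theory which exists for every generalized Cartan matrix. Over $\C$, two
theorems rule out a super version of that theory. First, an
indecomposable symmetrizable Kac--Moody superalgebra with an isotropic
simple root is finite-dimensional or affine (Hoyt and Serganova
\cite{HS, Ho}). For all other matrices, integrability is lost after some
odd reflections. Secondly, most affine Lie superalgebras have only
trivial integrable simple highest weight modules (Kac and Wakimoto
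\cite{KW}, see also \cite{Ho}). The reason is that the levels of two even
affine subalgebras have opposite signs. One therefore usually requires
integrability for just one of the two.

\subsection{}

We show that both obstructions disappear in characteristic $p>2$. Take
any symmetric matrix over $\Fp$, with any choice of parities. Every
non-isotropic root which becomes simple after isotropic reflections
gives an action of $SL_2$ on the contragredient Lie superalgebra $\g$,
and these actions are governed by a generalized Cartan matrix $B$. They
lift to every simple $\g$-module whose highest weight is defined over
$\Fp$. Our main result, Theorem~\ref{th:main}, classifies the simple
highest weight modules of the resulting supergroup. Each of them is the
tensor product of a simple $\g$-module with the Frobenius twist of a
simple module of the ordinary Kac--Moody group of $B$.

This covers finite, affine and indefinite types at once, and the
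classification in \cite{SW} is a special case. For the loop supergroup
of $SpO(2n|\ell)$, a module has a symplectic level $\kappa\ge0$ and an
orthogonal level $\kappa'\ge 0$. Over $\C$ they would satisfy
$2\kappa+\kappa'=0$. Here they only satisfy $2\kappa+\kappa'\equiv0
\pmod p$, and every such pair occurs.

We do not compute the simple characters in general, a problem which is
unsolved even for ordinary affine groups (cf. \cite{DKK, Ma, Lai}). We do
obtain closed formulas at the level $((p-1)/2,1)$.

\subsection{}

Section~\ref{sec:contra} sets up root strings and isotropic reflections.
Reflections in characteristic $p$, including those at \emph{even}
isotropic roots, are known (cf. \cite{BGL, Le}), and we include the short
proofs. The notions of principal root and spine are taken from the
theory over $\C$ \cite{HS, Se, GHS}.

Section~\ref{sec:int} contains the main work. We construct the actions of
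$SL_2$ and prove that opposite root subgroups of two different principal
roots commute, although the two roots need not be simple for a common
Borel subalgebra. Since there is no restriction on the matrix, a highest
weight module can be realized inside a contragredient Lie superalgebra
with one more node. Its integration is then immediate. This is an
analogue of Curtis' theorem \cite{Cu}.

In Section~\ref{sec:tensor} we define the supergroup and prove the
classification and the analogue of Steinberg's theorem \cite{St}. Testing
integrability by odd reflections is an idea of Serganova, used in
\cite{KW, BKu, SW, CSW}. For a quantum Frobenius sequence in the
finite-dimensional super case, see \cite{AV}.

Section~\ref{sec:loop} makes the answer explicit for the loop supergroups
of $SpO(2n|\ell)$ and $SL(n|m)$.

\medskip
{\em Convention.} The field $k$ is algebraically closed of characteristic
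$p>2$, and $\N=\{0,1,2,\ldots\}$. Modules and ideals are $\Z_2$-graded.
The identity $[x,[x,x]]=0$ for odd $x$ is part of the definition of a Lie
superalgebra.

\section{Contragredient Lie superalgebras}\label{sec:contra}

\subsection{Definitions}

Let $Q$ be a lattice with a finite basis $\Pi$, a parity homomorphism
$Q\to\Z_2$, and a symmetric biadditive form $(\,,\,):Q\times Q\to k$. Call
$\al\in Q$ {\em isotropic} if $(\al,\al)=0$, and {\em integral} if
$$(\al,\al)\ne0 \quad\text{and}\quad (\al,Q)\subseteq\Fp\cdot(\al,\al).$$
The case to keep in mind is that of an $\Fp$-valued form, where every
element is isotropic or integral. Allowing values in $k$ costs nothing
and includes $D(2|1;\zeta)$ for all $\zeta$.

Put $\h=Q\otimes k$ and $h_\mu=\mu\otimes1$. Consider the $Q$-graded Lie
superalgebra generated by the abelian algebra $\h$ in degree $0$ and by
$e_\al,f_\al$ in degrees $\pm\al$ $(\al\in\Pi)$, subject to
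$$[h_\mu,e_\al]=(\mu,\al)e_\al,\quad [h_\mu,f_\al]=-(\mu,\al)f_\al,\quad
[e_\al,f_\be]=\delta_{\al\be}h_\al .$$
Let $\g=\bigoplus_{\mu\in Q}\g_\mu$ be its quotient by the largest
$Q$-graded ideal which meets $\h$ trivially. A {\em root} is a nonzero
$\mu\in Q$ with $\g_\mu\ne0$.

We use the following standard facts. Their proofs in
\cite[\S\S1.2, 1.5, 2.2]{Kac} (cf. \cite[\S3.1]{GHS} for the super case)
apply over $k$, once the degree derivations $\Hom(Q,k)$ are adjoined to
$\h$ and weights are replaced by $Q$-degrees.
\begin{enumerate}
\item[(F1)] $\g=\n^-\oplus\h\oplus\n^+$, where $\n^+$ is generated by the
$e_\al$ and $\n^-$ by the $f_\al$. Some automorphism of $\g$ maps $\g_\mu$
to $\g_{-\mu}$ for all $\mu$.
\item[(F2)] An element of $\n^-$ which commutes with all $e_\al$ is zero,
and likewise for $\n^+$.
\item[(F3)] $\g$ has an even supersymmetric invariant form
$(\,|\,)$ of degree $0$ with $(h_\mu|h_\nu)=(\mu,\nu)$. For $\mu\ne0$ it
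pairs $\g_\mu$ perfectly with $\g_{-\mu}$, and $[x,y]=(x|y)h_\mu$ for
$x\in\g_\mu$, $y\in\g_{-\mu}$.
\end{enumerate}

A basis $\Sigma$ of $Q$ is a {\em base} if $\g$ is generated by elements
$e_\al\in\g_\al$, $f_\al\in\g_{-\al}$ $(\al\in\Sigma)$ with
$[e_\al,f_\be]=\delta_{\al\be}h_\al$. In that case $\g$ is also the Lie
superalgebra attached to $\Sigma$. So (F1) and (F2) hold for the
corresponding subalgebras $\n^\pm_\Sigma$, and every root lies in
$\pm\N\Sigma$.

\subsection{Root strings}

Let $\al$ belong to a base and put $b=(\al,\al)$. Suppose that a vector $v$
in a $\g$-module satisfies $e_\al v=0$ and $h_\al v=av$. By induction,
\begin{equation}\label{eq:rank1}
e_\al f_\al^rv=c_rf_\al^{r-1}v,\qquad
c_r=\begin{cases}
r\,(a-(r-1)b/2)&\al\text{ even},\\
a-(r-1)b/2&\al\text{ odd},\ r\text{ odd},\\
-rb/2&\al\text{ odd},\ r\text{ even}.
\end{cases}
\end{equation}
Let $d(\al,a)$ be the least $d\ge0$ with $c_{d+1}=0$. For isotropic $\al$,
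\begin{equation}\label{eq:d}
d(\al,a)=\begin{cases}0&a=0,\\ 1&a\ne0,\ \al\text{ odd},\\
p-1&a\ne0,\ \al\text{ even}.\end{cases}
\end{equation}
If $b\neq0$ and $0\le c<p$, then $d(\al,cb/2)=c$ for even $\al$, and
$d(\al,cb)=2c$ for odd $\al$.

\begin{lemma}\label{lem:string}
Let $\Sigma$ be a base and $\al\in\Sigma$.
\begin{enumerate}
\item The roots in $\Z\al$ are $\pm\al$, together with $\pm2\al$ if $\al$ is
odd and not isotropic. Their root spaces are one-dimensional.
\item Let $\be\in\Sigma\setminus\{\al\}$ and $d_\be=d(\al,-(\al,\be))$. Then
$N_\be:=\bigoplus_{r\in\Z}\g_{-\be-r\al}$ has the basis
$(\ad f_\al)^rf_\be$, $0\le r\le d_\be$.
\end{enumerate}
\end{lemma}

\begin{proof}
For odd $\al$ we have $[e_\al,[f_\al,f_\al]]=-2(\al,\al)f_\al$. So (1)
follows from (F1) and (F2).

The vectors $x_r=(\ad f_\al)^rf_\be$ span $N_\be$, and $x_r\ne0$ for
$r\le d_\be$ by \eqref{eq:rank1}. The vector $x_{d_\be+1}$ commutes with
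$e_\al$, and with $e_\ga$ for $\ga\neq\al,\be$. Also
$$[e_\be,x_{d_\be+1}]=\pm(\al,\be)(\ad f_\al)^{d_\be}f_\al .$$
This is zero. Indeed, $d_\be=0$ forces $(\al,\be)=0$, and $d_\be=1$ forces
$\al$ to be even or isotropic, while $(\ad f_\al)^2f_\al=0$ always. Now
apply (F2).
\end{proof}

\subsection{Isotropic reflections}

\begin{lemma}\label{lem:refl}
Let $\theta$ be an isotropic element of a base $\Sigma$. Then
$$r_\theta\Sigma=\{-\theta\}\cup
\{\be+d(\theta,-(\theta,\be))\,\theta\mid\be\in\Sigma\setminus\{\theta\}\}$$
is a base. An element of $\N\Sigma\cap(-\N\, r_\theta\Sigma)$ is a multiple
of $\theta$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:string} and (F3), for $\al\in r_\theta\Sigma$ the spaces
$\g_{\pm\al}$ are lines, spanned by vectors with bracket $h_\al$. The
difference of two distinct elements of $r_\theta\Sigma$ is not a root: it
either has coefficients of both signs with respect to $\Sigma$, or lies
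just beyond the end of a string. The old generators are recovered from the
new ones by \eqref{eq:rank1}. So $r_\theta\Sigma$ is a base. The change of
basis does not affect the coefficients at the nodes other than $\theta$,
which gives the last assertion.
\end{proof}

The {\em spine} is the set of bases obtained from $\Pi$ by sequences of
such reflections. If $\al$ is an integral element of a base $\Sigma$ in the
spine, put $\ga=\al$ for even $\al$ and $\ga=2\al$ for odd $\al$. We call
$\ga$ a {\em principal root} and say that $\Sigma$ is {\em adapted} to
$\ga$. Let $\Gamma$ be the set of principal roots, which we do not assume
to be finite.

A reflection changes the sign of no roots other than $\pm\theta$. Hence
$\Gamma\subset\N\Sigma$ for every $\Sigma$ in the spine. Distinct principal
roots are not proportional, since elements of a base are primitive.

\begin{lemma}\label{lem:sign}
Let $\ga\ne\eta$ be principal roots and $\mu=a\ga-b\eta$ with $a,b\ge1$.
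If $\mu\in\pm\N\Sigma$ for all $\Sigma$ in the spine, then $\mu$ is a
multiple of an isotropic element of a base. In particular, if $\mu$ is a
root, then $\mu$ is isotropic and belongs to a base.
\end{lemma}

\begin{proof}
The element $\mu$ has a negative coefficient in a base adapted to $\ga$
and a positive coefficient in a base adapted to $\eta$. So it changes sign
at some step $\Sigma\to r_\theta\Sigma$ of a path joining these bases, and
$\mu\in\Z\theta$. If $\mu$ is a root, then $\mu=\pm\theta$, and
$-\theta\in r_\theta\Sigma$.
\end{proof}

\section{Integration along the principal roots}\label{sec:int}

\subsection{The groups $S_\ga$}

For $\ga\in\Gamma$ choose $E_\ga\in\g_\ga$ and $F_\ga\in\g_{-\ga}$ with
$[E_\ga,F_\ga]=2h_\ga/(\ga,\ga)$. Identify the subalgebra they generate
with the Lie algebra of a copy $S_\ga$ of $SL_2$. On a rational
$S_\ga$-module the two root subgroups act by $\sum_rt^rE_\ga^{(r)}$ and
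$\sum_rt^rF_\ga^{(r)}$ (cf. \cite{Jan}).

A {\em $\ga$-action} on a graded $\g$-module is a rational, parity
preserving action of $S_\ga$ whose differential is the given action of its
Lie algebra, and for which $E_\ga^{(r)}$ and $F_\ga^{(r)}$ are homogeneous
of degrees $r\ga$ and $-r\ga$.

\begin{proposition}\label{prop:sl2}
For each $\ga\in\Gamma$ there is a unique $\ga$-action on $\g$ by
automorphisms. The diagonal torus of $S_\ga$ acts on $\g_\mu$ with weight
$\pair\mu\ga$, for a homomorphism $\ga^\vee:Q\to\Z$ such that
\begin{equation}\label{eq:coroot}
\pair\mu\ga=2(\mu,\ga)/(\ga,\ga)\quad\text{in }k .
\end{equation}
We have $\pair\ga\ga=2$. If $\Sigma$ is adapted to $\ga$, then
$-p<\pair\be\ga\le0$ for all $\be\in\Sigma$ not proportional to $\ga$.
\end{proposition}

\begin{proof}
Let $\Sigma$ be adapted to $\ga$, with $\al\in\Sigma$ proportional to $\ga$.
The stated conditions define $\ga^\vee$. Grade $\g=\bigoplus_i\g(i)$ by
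giving $\al$ degree $0$ and the other elements of $\Sigma$ degree $1$. We
first let $S_\ga$ act on the local part $\g(-1)\oplus\g(0)\oplus\g(1)$.

We have an orthogonal decomposition $\g(0)=\s\oplus\mathfrak z$. Here $\s$
is the copy of $\mathfrak{sl}_2$ or $\mathfrak{osp}(1|2)$ generated by
$e_\al,f_\al$, and $\mathfrak z=\h\cap h_\al^\perp$ is central in $\g(0)$.
Let $S_\ga$ act on $\s$ by conjugation and on $\mathfrak z$ trivially. The
form on $\s$ is nondegenerate and $S_\ga$-invariant.

Next, $\g(-1)=\bigoplus_{\be\ne\al}N_\be$. Put $c=-\pair\be\ga$, so that
$0\le c<p$, and let $V_c$ be the $c$-th symmetric power of the natural
$S_\ga$-module, with $V_{-1}=0$. By Lemma~\ref{lem:string}, the
$\mathfrak{sl}_2$-module $N_\be$ is $V_c$ if $\al$ is even, and
$V_c\oplus V_{c-1}$ if $\al$ is odd. This gives an action of $S_\ga$ on
$N_\be$ with the required degrees and torus weights.

The bracket $\g(0)\otimes N_\be\to N_\be$ is equivariant. This is clear for
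$\s_{\bar0}$, and for $\mathfrak z$, which acts by scalars. The two maps
$\s_{\bar1}\otimes V_c\to V_{c-1}$ and $\s_{\bar1}\otimes V_{c-1}\to V_c$
commute with the torus and with $\mathfrak{sl}_2$, hence with the divided
powers of order less than $p$. Their composites with divided powers of
order at least $p$ vanish on both sides, because a weight of the source and
a weight of the target differ by at most $2c<2p$.

Let $S_\ga$ act on $\g(1)=\g(-1)^*$ dually. Then
$\g(0)\otimes\g(1)\to\g(1)$ is equivariant. Let $x\in N_\be^*\subset\g(1)$
and $y\in N_{\be'}$. If $\be\neq\be'$, then $[x,y]=0$. If $\be=\be'$, then by
(F3) the $\mathfrak z$-component of $[x,y]$ is $(x|y)$ times that of
$h_\be$. Its $\s$-component is determined by $(u|[x,y])=([u,x]|y)$ for
$u\in\s$. Thus $\g(1)\otimes\g(-1)\to\g(0)$ is equivariant as well.

For $i\ge2$ the map $\g(-i)\to\Hom(\g(1),\g(1-i))$ is injective. Indeed,
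its kernel is graded and stable under $e_\al$, so a nonzero kernel would
contain a vector contradicting (F2). Hence $\g(-i)$ is the image of
\begin{align*}
\g(-1)\otimes\g(1-i)&\longrightarrow\Hom(\g(1),\g(1-i)),\\
y\otimes z&\longmapsto\big(x\mapsto[[x,y],z]+(-1)^{|x||y|}[y,[x,z]]\big).
\end{align*}
By induction on $i$ this map is equivariant, and so $\g(-i)$ inherits a
rational action for which the brackets with the local part are equivariant.
The same applies to $\g(i)$. Since the local part generates $\g$, we obtain
a $\ga$-action by automorphisms, with the stated torus weights.

In any $\ga$-action, $E_\ga^{(r)}=(\ad E_\ga)^r/r!$ for $r<p$, and
$E_\ga^{(r)}$ kills the local part for $r\ge p$ by degree reasons. The same
holds for $F_\ga$. This proves uniqueness. In particular, $\ga^\vee$ does
not depend on $\Sigma$.
\end{proof}

It follows that $s_\ga(\mu)=\mu-\pair\mu\ga\ga$ permutes the roots. It
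preserves the form by \eqref{eq:coroot}.

\subsection{Pairs of principal roots}

\begin{proposition}\label{prop:gcm}
$B=(\pair\eta\ga)_{\ga,\eta\in\Gamma}$ is a generalized Cartan matrix.
\end{proposition}

\begin{proof}
Let $\ga\ne\eta$. The root $s_\ga\eta=\eta-\pair\eta\ga\ga$ is not
isotropic, so $\pair\eta\ga\le0$ by Lemma~\ref{lem:sign}. Suppose that
$\pair\eta\ga=0$ and put $b=-\pair\ga\eta\geq 0$. Then
$s_\ga s_\eta\ga=b\eta-\ga$ is a non-isotropic root, so $b=0$ by the same
lemma.
\end{proof}

Even isotropic roots require one more observation.

\begin{lemma}\label{lem:heis}
Let $\theta$ be an even isotropic element of a base. Then
$(\ad e_\theta)^p=0$. If $\nu$ is a root with $(\nu,\theta)\ne0$, then
$\nu+s\theta$ is a root for $p$ consecutive integers $s$ including $0$, and
at most one of these $p$ roots is isotropic.
\end{lemma}

\begin{proof}
The derivation $(\ad e_\theta)^p$ kills the generators by
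Lemma~\ref{lem:string}. Take $0\ne x\in\g_\nu$, and let $i<p$ be maximal with
$v=(\ad e_\theta)^ix\ne0$. By \eqref{eq:rank1}, $(\ad f_\theta)^rv\ne0$ for
$0\le r<p$. Finally,
$(\nu+s\theta,\nu+s\theta)=(\nu,\nu)+2s(\nu,\theta)$.
\end{proof}

\begin{proposition}\label{prop:commute}
For distinct $\ga,\eta\in\Gamma$ and all $a,b\in\N$, the operators
$E_\ga^{(a)}$ and $F_\eta^{(b)}$ on $\g$ commute.
\end{proposition}

\begin{proof}
Suppose that $D=[E_\ga^{(a)},F_\eta^{(b)}]\ne0$ with $a+b$ minimal. The
divided powers satisfy
$E_\ga^{(a)}[x,y]=\sum_i[E_\ga^{(i)}x,E_\ga^{(a-i)}y]$, and similarly for
$F_\eta$. By minimality, $D$ is therefore a derivation. Its degree is
$\mu=a\ga-b\eta\neq0$. Both $a$ and $b$ are powers of $p$, since any other
divided power is a multiple of a product of lower ones.

Assume first that $a,b>1$, so that $\mu\in pQ$. Let $\Sigma$ be any base.
As $D$ does not kill all generators,
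\begin{equation}\label{eq:gen}
\mu+\be\text{ or }\mu-\be\text{ is a root or zero, for some }\be\in\Sigma .
\end{equation}
The nonzero coefficients of $\mu$ have absolute value at least $3$, so
$\mu\in\pm\N\Sigma$. By Lemma~\ref{lem:sign}, $\mu=r\theta$ for an isotropic
element $\theta$ of some base, and $|r|\ge p$. For that base
\eqref{eq:gen} fails, by Lemma~\ref{lem:string} and \eqref{eq:d}.

So $a=1$ or $b=1$, and by symmetry we treat $b=1$. We have
$$[E_\ga^{(r)},\ad F_\eta]=\sum_{i=1}^r\ad(E_\ga^{(i)}F_\eta)\,E_\ga^{(r-i)} .$$
Minimality gives $\ad(E_\ga^{(i)}F_\eta)=0$ for $0<i<a$, and hence
$D=\ad(E_\ga^{(a)}F_\eta)$. Thus $\mu$ is a root, and it is isotropic by
Lemma~\ref{lem:sign}. If $p$ divided $a$, we would have
$(\mu,\mu)=(\eta,\eta)\ne0$. Therefore $a=b=1$.

Now $[E_\ga,F_\eta]\ne0$, and $\theta=\ga-\eta$ is an even isotropic element
of a base. By (F1), also $[E_\eta,F_\ga]\ne0$. Pairing these two brackets
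with $f_\theta$ and $e_\theta$ shows that $[f_\theta,E_\ga]\ne0$ and
$[e_\theta,E_\eta]\ne0$. So $\ad e_\theta\,\ad f_\theta$ is invertible on the
line $\g_\ga$. If $(\ga,\theta)$ were zero, the two factors would commute on
$\bigoplus_s\g_{\ga+s\theta}$ and their product would be nilpotent. Hence
$(\ga,\theta)=(\eta,\theta)\ne0$.

Apply Lemma~\ref{lem:heis} to $\ga+s\theta=(s+1)\ga-s\eta$. By
Lemma~\ref{lem:sign}, such a root is isotropic whenever $s\ne0,-1$. This is
a contradiction unless $p=3$. For $p=3$ it shows that $2\ga-\eta$ or
$2\eta-\ga$ is a root. Exchanging $\ga$ and $\eta$ if necessary, we may
assume that $\theta'=2\ga-\eta=\ga+\theta$ is a root. It is again an even
isotropic element of a base, and
$$(\ga,\theta')=(\theta'-\theta,\theta')=-(\theta,\ga)\ne0 .$$
So $\ga+s\theta'=(2s+1)\ga-s\eta$ is a root for three consecutive $s$. The
two of these roots with $s\ne0$ are isotropic by Lemma~\ref{lem:sign}. This
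contradicts Lemma~\ref{lem:heis}.
\end{proof}

\subsection{Integration of highest weight modules}

Let $\xi:Q\to k$ be additive. Denote by $L_1(\xi)$ the simple $Q$-graded
$\g$-module generated by an even vector $v_\xi$ of degree $0$ with
$\n^+v_\xi=0$ and $h_\mu v_\xi=\xi(\mu)v_\xi$. Call $\xi$ {\em integral} if
$\xi(\ga)\in\Fp\cdot(\ga,\ga)$ for all $\ga\in\Gamma$. This is automatic
when $\xi$ and the form are $\Fp$-valued.

For each $\ga\in\Gamma$ fix a sequence of reflections, at
$\theta_1,\ldots,\theta_r$ say, which leads from $\Pi$ to a base adapted to
$\ga$. Define
\begin{equation}\label{eq:nu}
\nu_0=0,\qquad
\nu_i=\nu_{i-1}+d\big(\theta_i,\ \xi(\theta_i)-(\nu_{i-1},\theta_i)\big)\,\theta_i,
\end{equation}
and put $j_\ga(\xi)=\pair{\nu_r}\ga$. For integral $\xi$, let $w_\ga(\xi)$ be
the least integer $\ge j_\ga(\xi)$ whose image in $k$ is
$2\xi(\ga)/(\ga,\ga)$.

\begin{theorem}\label{th:curtis}
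Let $\xi$ be integral. Then $L_1(\xi)$ has a $\ga$-action for every
$\ga\in\Gamma$, with the following properties.
\begin{enumerate}
\item The map $\g\otimes L_1(\xi)\to L_1(\xi)$ is $S_\ga$-equivariant.
\item $E_\ga^{(a)}$ and $F_\eta^{(b)}$ commute for $\ga\ne\eta$.
\item The torus of $S_\ga$ acts in degree $\mu$ with weight
$w_\ga(\xi)+\pair\mu\ga$.
\end{enumerate}
\end{theorem}

\begin{proof}
Adjoin to $\Pi$ an even element $\al_\infty$ with
$(\al_\infty,\mu)=-\xi(\mu)$ for $\mu\in Q$ and $(\al_\infty,\al_\infty)=0$.
Let $\g^\sharp$ be the resulting Lie superalgebra. The elements $e_\al,f_\al$
$(\al\in\Pi)$ generate a copy of $\g$ in $\g^\sharp$, by (F2) and because
$e_{\al_\infty}$ commutes with these $f_\al$.

The $\g$-module $L=\bigoplus_{\mu\in Q}\g^\sharp_{\mu-\al_\infty}$ is
generated by the highest weight vector $f_{\al_\infty}$, of weight $\xi$. If
$\mu\ne0$, a vector in $\g^\sharp_{\mu-\al_\infty}$ killed by $\n^+$ is
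orthogonal to $\g^\sharp_{\al_\infty-\mu}\subseteq[\n^+,\g^\sharp]$, so it is
zero by (F3). Hence $L=L_1(\xi)$, and
\begin{equation}\label{eq:inv}
L_1(\xi)^{\n^+}=kv_\xi .
\end{equation}

Let $\ga\in\Gamma$, and let $\Sigma$ be the base reached by the chosen
sequence of reflections. Comparing Lemma~\ref{lem:refl} with \eqref{eq:nu},
we see that the same sequence takes $\Pi\cup\{\al_\infty\}$ to
$\Sigma\cup\{\al_\infty+\nu_r\}$. Since $\xi$ is integral, $\ga$ is a
principal root of $\g^\sharp$. Its action on $\g^\sharp$ preserves $L$ by
degree reasons. It restricts to the previous action on $\g$, as the last
paragraph of the proof of Proposition~\ref{prop:sl2} shows on generators.

So (1) and (2) follow from Propositions~\ref{prop:sl2} and
\ref{prop:commute} for $\g^\sharp$. The torus weight of $v_\xi$ is
$$-\pair{\al_\infty}\ga=j_\ga(\xi)-\pair{\al_\infty+\nu_r}\ga .$$
By Proposition~\ref{prop:sl2} it lies in $[j_\ga(\xi),j_\ga(\xi)+p)$ and
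reduces to $2\xi(\ga)/(\ga,\ga)$. This gives (3).
\end{proof}

The proof also shows that $w_\ga(\xi)$ is independent of the chosen
sequence. It is nonnegative, since all $E_\ga^{(a)}$ with $a>0$ kill $v_\xi$.

\section{A tensor product theorem}\label{sec:tensor}

\subsection{The supergroup and its modules}

A {\em weight group} is an abelian group $X\supseteq Q$ together with
additive extensions of the form to $X\times Q\to k$ and of each $\ga^\vee$
to $X\to\Z$, such that \eqref{eq:coroot} holds on $X$. For $\la\in X$ the
map $\bar\la=(\la,\cdot):Q\to k$ is integral. For example, let $P$ be the
group of pairs $(\xi,(w_\ga))\in\Hom(Q,k)\times\Z^\Gamma$ with
$w_\ga=2\xi(\ga)/(\ga,\ga)$ in $k$. Then $Q\oplus P$, with $Q$ embedded
diagonally, is a weight group in which every integral $\xi$ occurs.

Fix a weight group $X$. By the {\em Kac--Moody supergroup} $G$ we mean the
data $(\g,X,(S_\ga)_{\ga\in\Gamma})$, in the spirit of a Harish-Chandra
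pair. Its modules are the analogues of the $(\mathrm{Dist}(G),T)$-modules
of \cite{SW}.

\begin{definition}\label{def:mod}
A {\em $G$-module} is an $X$-graded $\g$-module $M$ with a $\ga$-action for
each $\ga\in\Gamma$, such that:
\begin{enumerate}
\item on $M_\la$, the element $h_\mu$ acts by $(\la,\mu)$ and the torus of
$S_\ga$ acts with weight $\pair\la\ga$;
\item $\g\otimes M\to M$ is equivariant for every $S_\ga$;
\item $E_\ga^{(a)}$ and $F_\eta^{(b)}$ commute for $\ga\ne\eta$;
\item the weights of $M$ lie in a finite union of sets $\la-\N\Pi$.
\end{enumerate}
\end{definition}

A group functor is obtained in Chevalley's way. For a commutative
superalgebra $A$, let $G(A)$ be the group of transformations of all the
$M\otimes A$ generated by $\Hom(X,A_{\bar0}^\times)$, the groups
$S_\ga(A_{\bar0})$, and the elements $1+ax$, where $a\in A$ and $x\in\g$ have
equal parity and $a^2=0$. We shall only need the modules.

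\subsection{Highest weight vectors}

Let $\Sigma$ be in the spine. A nonzero homogeneous vector of a $G$-module
is {\em $\Sigma$-highest} if it is killed by $\n_\Sigma^+$ and by all
$E_\ga^{(a)}$ with $\ga\in\Gamma$, $a>0$.

\begin{lemma}\label{lem:hw}
The submodule generated by a $\Sigma$-highest vector $v$ of weight $\la$ has
its weights in $\la-\N\Sigma$, and its $\la$-weight space is $kv$.
\end{lemma}

\begin{proof}
Let $\mathcal U^-$ be the algebra of operators generated by all
$F_\ga^{(a)}$. By Definition~\ref{def:mod}(3) and the commutation formula
for $SL_2$, the space $\mathcal U^-v$ is stable under every $S_\ga$. So the
submodule is $U(\g)\,\mathcal U^-v$. Equivariance gives the operator identity
$F_\ga^{(a)}x=\sum_i(F_\ga^{(i)}\cdot x)F_\ga^{(a-i)}$ for $x\in\g$. By
induction on $a$ we get $\g\,\mathcal U^-\subseteq\mathcal U^-\g$. Hence the
submodule equals $\mathcal U^-U(\n_\Sigma^-)v$. It remains to recall that
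$\Gamma\subset\N\Sigma$.
\end{proof}

\begin{lemma}\label{lem:odd}
Let $v$ be a $\Sigma$-highest vector of weight $\la$ in a simple $G$-module,
let $\theta\in\Sigma$ be isotropic, and put $d=d(\theta,(\la,\theta))$. Then
$f_\theta^dv$ is $r_\theta\Sigma$-highest.
\end{lemma}

\begin{proof}
All weights lie in $\la-\N\Sigma$. So every $f_\theta^rv$ is killed by the
$E_\ga^{(a)}$ with $a>0$, and by $\g_\mu$ for all roots
$\mu\in\N\Sigma\setminus\{\theta\}$. By \eqref{eq:rank1}, $f_\theta^dv\ne0$ and
$e_\theta f_\theta^{d+1}v=0$. If $f_\theta^{d+1}v$ were nonzero, it would be
$\Sigma$-highest and would generate a proper submodule. Thus $f_\theta$ kills
$f_\theta^dv$.
\end{proof}

\subsection{The main theorem}

Let $\tau=(\tau_\ga)\in\N^\Gamma$. The complex Kac--Moody algebra of $B$ has
an integrable module of highest weight $\tau$, graded by the free abelian
group on $\Gamma$. Reduce modulo $p$ the lattice generated from its highest
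weight vector by the divided powers of the Chevalley generators. Then divide
by the largest submodule contained in the sum of the nonzero degrees. The
result $L_B(\tau)$ is the usual simple module of the Kac--Moody group of $B$
over $k$.

We regard $L_B(\tau)$ as $Q$-graded. Since $\Gamma\subset\N\Pi\setminus\{0\}$,
its top degree is still one-dimensional, and it is simple as a $Q$-graded
module. Its {\em Frobenius twist} $L_B(\tau)^{[1]}$ is obtained by letting
each $S_\ga$ act through its Frobenius morphism, letting $\g$ act by zero,
and multiplying all degrees by $p$.

\begin{theorem}\label{th:main}
Up to parity shift, the simple $G$-modules are in bijection, through their
highest weights, with
$$X^\dag=\{\la\in X\mid\pair\la\ga\ge j_\ga(\bar\la)\text{ for all }\ga\in\Gamma\}.$$
The simple module of highest weight $\la\in X^\dag$ is
$$L(\la)\cong L_1(\bar\la)\otimes L_B(\tau)^{[1]},\qquad
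\tau_\ga=\frac{\pair\la\ga-w_\ga(\bar\la)}p,$$
graded so that its top vector has weight $\la$.
\end{theorem}

\begin{proof}
Let $M$ be simple. A homogeneous vector $v$ of maximal weight $\la$ is
$\Pi$-highest, so $\la$ is the unique maximal weight by Lemma~\ref{lem:hw}.
Suppose that $M'$ is another simple module, with a highest vector $v'$ of the
same weight and parity. The submodule of $M\oplus M'$ generated by $(v,v')$
has a one-dimensional $\la$-weight space. It therefore contains neither $M$
nor $M'$, and it is the graph of an isomorphism.

Fix $\ga\in\Gamma$ and apply Lemma~\ref{lem:odd} along the sequence chosen
for $\ga$. We obtain a nonzero vector of weight $\la-\nu_r$, where $\nu_r$ is
given by \eqref{eq:nu} with $\xi=\bar\la$. This vector is fixed by the
positive root subgroup of $S_\ga$, so $\pair{\la-\nu_r}\ga\ge0$. Thus
$\la\in X^\dag$.

Conversely, let $\la\in X^\dag$. Then $\tau_\ga\in\N$ by the definition of
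$w_\ga$. By Theorem~\ref{th:curtis}, the tensor product
$M=L_1(\bar\la)\otimes L_B(\tau)^{[1]}$ is a $G$-module with highest weight
$\la$. Let $M'$ be a nonzero submodule, and put
$$N=\{y\in L_B(\tau)^{[1]}\mid L_1(\bar\la)\otimes y\subseteq M'\}.$$
This is a graded subspace stable under all $S_\ga$. A vector of maximal
weight in $M'$ is killed by $\n^+$, so by \eqref{eq:inv} it has the form
$v_{\bar\la}\otimes y$. Applying $U(\g)$ shows that $y\in N$. Hence
$N=L_B(\tau)^{[1]}$ and $M'=M$.
\end{proof}

In particular, $L(\la)$ is always semisimple over $\g$, and it is simple over
$\g$ exactly when $\tau=0$. When all pairings are $\Fp$-valued, the simple
characters of $G$ are determined by those of the Kac--Moody group of $B$ and
those of $p^{|\Pi|}$ modules $L_1(\xi)$.

\begin{example}
Let $\Pi=\{\al,\theta\}$, with $\al$ even, $\theta$ odd and isotropic,
$(\al,\al)=2$ and $(\al,\theta)=-c$, where $2\le c<p$. Over $\C$ this defines
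a Kac--Moody superalgebra only for $c=2$. Over $k$ the spine consists of
$\Pi$ and $\{\al+\theta,-\theta\}$, and $\Gamma=\{\al,\eta\}$ with
$\eta=2(\al+\theta)$. Let $0<b<p$ satisfy $(2c-2)b\equiv c\pmod p$. Then
$\pair\theta\eta=b$ and
$$B=\begin{pmatrix}2&4-2c\\1-b&2\end{pmatrix}.$$
For $c=3$ this matrix is of finite type when $p=5$ and hyperbolic when $p=7$.
A weight $\la$ which is dominant for $\al$ and $\eta$ lies in $X^\dag$ if and
only if $(\la,\theta)=0$ or $\pair\la\eta\ge b$.
\end{example}

\begin{remark}
In general we do not claim that the $S_\ga$ satisfy on $L_1(\xi)$ all the
relations of the Kac--Moody group of $B$. For loop supergroups they do
define an action of its Kostant form, by Proposition~\ref{prop:kostant}
below.
\end{remark}

\section{Classification for loop supergroups}\label{sec:loop}

\subsection{The loop supergroups}

Let $\dot\g$ be $\mathfrak{spo}(2n|\ell)$, with $n\ge1$, $\ell\ge5$ and
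$m=\lfloor\ell/2\rfloor$, or $\mathfrak{sl}(n|m)$, with $n,m\ge2$. The bounds
only serve to keep the formulas uniform. Write the roots in the coordinates
$\delta_1,\ldots,\delta_n,\ep_1,\ldots,\ep_m$, which are orthogonal with
$(\delta_i,\delta_i)=1$ and $(\ep_i,\ep_i)=-1$. Let $\iota$ be the null root,
and let
$$\g=\dot\g\otimes k[t,t^{-1}]\oplus kh_\iota$$
be the usual central extension. If $\dot\g=\mathfrak{sl}(n|m)$ and
$p\mid n-m$, we divide by the central elements $\mathrm{Id}\otimes t^r$ with
$r\ne0$. Let $\Pi$ consist of $\delta_i-\delta_{i+1}$, $\delta_n-\ep_1$,
$\ep_i-\ep_{i+1}$, together with
$$\begin{array}{ll}
\iota-2\delta_1,\ \ep_m&\text{for }\mathfrak{spo}(2n|2m+1),\\
\iota-2\delta_1,\ \ep_{m-1}+\ep_m&\text{for }\mathfrak{spo}(2n|2m),\\
\iota+\ep_m-\delta_1&\text{for }\mathfrak{sl}(n|m).
\end{array}$$

The nonzero structure constants of the root vectors of $\dot\g$ are
invertible for $p>2$ (cf. \cite[\S3]{SW}), so the root spaces of $\pm\Pi$
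generate $\g$. The supertrace gives a form as in (F3), and this implies (F2).
Hence $\g$ is the Lie superalgebra attached to $\Pi$ in
Section~\ref{sec:contra}.

The even real roots form two affine root systems, those of $Sp(2n)$ and
$SO(\ell)$, or those of $SL(n)$ and $SL(m)$. Exactly two of their simple roots
are not in $\Pi$, namely
$$\begin{array}{lll}
\ga_*=2\delta_n,&\eta_*=\iota-\ep_1-\ep_2&\text{for }\mathfrak{spo},\\
\ga_*=\iota+\delta_n-\delta_1,&\eta_*=\iota+\ep_m-\ep_1&\text{for }\mathfrak{sl}.
\end{array}$$
Isotropic reflections have the same effect as over $\C$, because the inner
products involved lie in $\{0,\pm1,\pm2\}$. So the reflections at
\begin{equation}\label{eq:seq1}
\delta_n-\ep_1,\ \delta_n-\ep_2,\ \ldots,\ \delta_n-\ep_m
\end{equation}
lead to a base adapted to $\ga_*$. Those at
\begin{equation}\label{eq:seq2}
\delta_n-\ep_1,\ \ldots,\ \delta_1-\ep_1;\qquad
\delta_n-\ep_2,\ \ldots,\ \delta_1-\ep_2
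\end{equation}
lead to a base adapted to $\eta_*$, where the second half is omitted for
$\mathfrak{sl}$.

Thus the simple roots of both affine systems are principal. By uniqueness in
Proposition~\ref{prop:sl2}, the corresponding groups $S_\ga$ act as the usual
root subgroups of the loop group, which are defined over $\Z[\frac12]$. In
particular the $\ga^\vee$ are the usual coroots. There are no other principal
roots: a positive real root which is not simple pairs positively with some
simple coroot, and this is excluded by Proposition~\ref{prop:gcm}. So $B$ is
the direct sum of the two affine Cartan matrices.

Let $U_k=U_k^-U_k^0U_k^+$ be the reduction modulo $p$ of the Kostant form for
$B$. It acts on $\g$. A {\em positive energy module} of the loop supergroup
is a $G$-module on which the divided powers define an action of $U_k$.

\begin{proposition}\label{prop:kostant}
Every simple $G$-module is a positive energy module.
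\end{proposition}

\begin{proof}
Frobenius twists and tensor products of $U_k$-modules are $U_k$-modules, so
it suffices to treat $L_1(\xi)$. The algebra $U(\g)$ is a $U_k$-module, and
the surjection $u\mapsto uv_\xi$ commutes with all $E_\ga^{(a)}$. Hence the
relations of $U_k^+$ hold on $L_1(\xi)$. The graded dual of $L_1(\xi)$ is
generated over $\g$ by a vector killed by all $F_\ga^{(a)}$ with $a>0$. So the
relations of $U_k^-$ hold on the dual, and therefore on $L_1(\xi)$. By the
triangular decomposition, it remains to check the weights and the commutation
relations between $E_\ga^{(a)}$ and $F_\eta^{(b)}$. These are given by
Theorem~\ref{th:curtis}.
\end{proof}

\subsection{Mullineux combinatorics}

Let $x=(x_1,\ldots,x_r)$ have entries in $\frac12\Z$. Define
$t_r,\ldots,t_1\in\{0,1\}$, in this order, by
$$t_i=0\iff x_i+t_{i+1}+\cdots+t_r=0\text{ in }\Fp .$$
Put $j(x)=\sum_it_i$ and $J(x)=(x_i-t_i)_i$. For partitions these are the
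operations from Xu's description \cite{Xu} of the Mullineux map which are used
in \cite{SW}; see \cite[Lemma~6.2]{BKu}. For a scalar $c$, we write $x+c$ for
the sequence $(x_i+c)_i$.

For $y\in\Z$ put $\phi_c(y)=\psi_c(y)=y$ if $y+c=0$ in $\Fp$. Otherwise put
$\phi_c(y)=y-1$ and $\psi_c(y)=y+1$.

\begin{lemma}\label{lem:galois}
For $y,z\in\Z$, we have $\phi_{x_r}\cdots\phi_{x_1}(y)\ge z$ if and only if
$y-z\ge j(x+z)$.
\end{lemma}

\begin{proof}
The inequalities $\phi_c(y)\ge z$ and $y\ge\psi_c(z)$ are equivalent. Both
hold if $y>z$, both fail if $y<z$, and for $y=z$ both say that $z+c=0$ in
$\Fp$. Now use $\psi_{x_1}\cdots\psi_{x_r}(z)=z+j(x+z)$.
\end{proof}

\subsection{The classification}

Write the weights of the two affine groups in the form
$$\la=\sum_{i=1}^na_i\delta_i+\sum_{i=1}^mb_i\ep_i
+\kappa\Lambda+\kappa'\Lambda'+z\iota ,$$
where $\kappa$ and $\kappa'$ are the two levels. All coefficients are integers,
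except that for $\mathfrak{spo}$ the $b_i$ may instead all lie in
$\frac12+\Z$. The two affine simple coroots take the values $\kappa-a_1$ and
$\kappa'-b_1-b_2$ for $\mathfrak{spo}$. For $\mathfrak{sl}$ they take the values
$\kappa-a_1+a_n$ and $\kappa'-b_1+b_m$.

Condition \eqref{eq:coroot} forces $h_\iota$ to act by $2\kappa=-\kappa'$ for
$\mathfrak{spo}$, and by $\kappa=-\kappa'$ for $\mathfrak{sl}$. These are
equalities in $k$. Accordingly, let $X$ be the group of all $\la$ with
\begin{equation}\label{eq:level}
p\mid2\kappa+\kappa'\quad(\mathfrak{spo}),\qquad\qquad
p\mid\kappa+\kappa'\quad(\mathfrak{sl}).
\end{equation}
Call $\la$ {\em dominant} if it is dominant for both affine root systems. Put
$a=(a_1,\ldots,a_n)$ and $b=(b_1,\ldots,b_m)$.

\begin{theorem}\label{th:loop}
Up to parity shift, the simple positive energy modules are the $L(\la)$, where
$\la\in X$ is dominant and satisfies the following inequalities.
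\begin{enumerate}
\item For $SpO(2n|\ell)$:
\begin{align*}
a_n&\ge j(b),\\
\kappa'-b_1-b_2&\ge j(a+b_1)+j\big(J(a+b_1)+b_2-b_1\big).
\end{align*}
\item For $SL(n|m)$:
\begin{align*}
\kappa-a_1+a_n&\ge j(b+a_1-\kappa),\\
\kappa'-b_1+b_m&\ge j(a+b_1).
\end{align*}
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{th:main} and Proposition~\ref{prop:kostant} we have to compute
$X^\dag$. For $\ga\in\Gamma\cap\Pi$ the condition is $\pair\la\ga\ge0$. For
$\ga_*$ and $\eta_*$ it is the same inequality for the weight transported along
\eqref{eq:seq1} or \eqref{eq:seq2}. A reflection at $\delta_i-\ep_s$ leaves the
current weight unchanged if $a_i+b_s=0$ in $\Fp$. Otherwise it replaces
$(a_i,b_s)$ by $(a_i-1,b_s+1)$.

The sequence \eqref{eq:seq1} replaces $a_n$ by
$\phi_{b_m}\cdots\phi_{b_1}(a_n)$ and fixes the other $a_i$. The condition for
$\ga_*$ says that this number is at least $0$ for $\mathfrak{spo}$, and at least
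$a_1-\kappa$ for $\mathfrak{sl}$. By Lemma~\ref{lem:galois}, this is the first
inequality in each case.

The first half of \eqref{eq:seq2} adds $j(a+b_1)$ to $b_1$ and replaces $a$ by
$a'=J(a+b_1)-b_1$. The second half adds $j(a'+b_2)$ to $b_2$. So the condition
for $\eta_*$ is the second inequality. Since $j\ge0$, the two inequalities imply
$\pair\la\ga\ge0$ for $\ga=\ga_*$ and $\ga=\eta_*$.
\end{proof}

\begin{corollary}
A nonzero positive energy module of level $(\kappa,\kappa')$ exists if and only
if $\kappa,\kappa'\ge0$ and \eqref{eq:level} holds.
\end{corollary}

\begin{proof}
Necessity holds because a maximal weight is dominant. For sufficiency take
$a=0$ and $b=0$, and note that $j(0,\ldots,0)=0$ and
$j(-\kappa,\ldots,-\kappa)\le\kappa$.
\end{proof}

\begin{remark}
If the node $\iota-2\delta_1$ is deleted, only the condition $a_n\ge j(b)$
remains. For integer $b_i$ this is the classification of \cite{SW}. The two
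modules $L_1(\xi)$ and $L_B(\tau)$ of Theorem~\ref{th:main} are then modules of
$\mathfrak{spo}(2n|\ell)$ and of $Sp(2n)\times Spin(\ell)$. For $SL(n|m)$, the
loops in the center of $\dot\g_{\bar0}$ act on our modules only as a Lie
algebra.
\end{remark}

\subsection{Characters at the level $((p-1)/2,1)$}

Let $\dot\g=\mathfrak{spo}(2n|\ell)$, $\kappa=(p-1)/2$ and $\kappa'=1$. Put
$$\omega=\kappa\Lambda+\Lambda',\qquad
\omega'=\omega+\kappa\sum_i\delta_i+\tfrac12\sum_i\ep_i .$$
The natural module $V$ has the even weights $\pm\delta_i$ and the odd weights
$\pm\ep_i$, and it has the odd weight $0$ if $\ell$ is odd. Let $\Phi$ consist of
the $\mu-r\iota$, where $\mu$ is a weight of $V$ and $r\in\frac12+\N$. Let $\Phi'$
consist of the $\mu-r\iota$ with $r\in\N$, omitting the $\delta_i$ and $\ep_i$.
Give $\mu-r\iota$ the parity of $\mu$, and set
$$\chi_\pm=e^\omega\prod_{\varphi\in\Phi_{\bar0}}
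\frac{1\mp e^{p\varphi}}{1\mp e^\varphi}
\prod_{\varphi\in\Phi_{\bar1}}(1\pm e^\varphi).$$
Define $\chi'_\pm$ in the same way from $\omega'$ and $\Phi'$.

\begin{proposition}
Modulo $\Z\iota$, the highest weights of the simple modules of level
$((p-1)/2,1)$ are $\omega$, $\omega+\delta_1$, $\omega'$, and also
$\omega'-\ep_m$ if $\ell$ is even. The corresponding characters are
$$\tfrac12(\chi_++\chi_-),\quad \tfrac12e^{\iota/2}(\chi_+-\chi_-),\quad
\tfrac12(\chi'_++\chi'_-),\quad \tfrac12(\chi'_+-\chi'_-).$$
\end{proposition}

\begin{proof}
Dominance gives $0\le a_i\le\kappa$, and $b$ is $0$, $(1,0,\ldots,0)$ or a spin
weight. Note that $j(x)=0$ if and only if all $x_i$ vanish in $\Fp$. If $b\ne0$,
the second inequality of Theorem~\ref{th:loop} requires $a_i+b_1=0$ in $\Fp$ for
all $i$. This excludes $b_1=1$. For a spin weight it gives $a_i=\kappa$, and then
both inequalities hold. If $b=0$, it reads $j(a)+j(J(a))\le1$, whose solutions are
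$a=0$ and $a=(1,0,\ldots,0)$. This proves the first claim. For these weights
$\pair\la\ga<p$ for all $\ga\in\Gamma$, so $\tau=0$ and $L(\la)=L_1(\bar\la)$.

Consider the Fock space of the Weyl--Clifford superalgebra generated by modes
$u_r$, $u\in V$, whose creation operators have the weights $\Phi$ or $\Phi'$. The
algebra $\g$ acts on it by normally ordered quadratic expressions \cite{FF, KW},
and this action is defined over $\Z[\frac12]$. Over $k$ the $p$-th powers of the
even creation operators are central, and we set them equal to zero. The quotient
splits as $\mathcal F_0\oplus\mathcal F_1$ according to the number of modes modulo
$2$. These summands have the characters in the statement, and their top weights
reduce to the $\bar\la$ in our list. It remains to show that they are simple
$\g$-modules.

Write $V=V'\oplus V''$, where $V'$ has the weights $\pm\ep_i$. The Fock space
factors accordingly as
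$(\mathcal C_0\oplus\mathcal C_1)\otimes(\mathcal B_0\oplus\mathcal B_1)$. By
\cite{DKK} (see also \cite{BK}), the basic module of an untwisted affine algebra
of type $ADE$ remains simple over the Kostant form modulo $p$ when $p$ does not
divide the determinant of the finite Cartan matrix. For $\mathfrak{so}(2m)$ this
determinant is $4$, and the other level one modules are twists of the basic one by
diagram automorphisms. (For $m=2$, treat the two factors separately.) By
Theorem~\ref{th:main} all these modules remain simple over the Lie algebra.
Comparing characters, we conclude that $\mathcal C_0$ and $\mathcal C_1$ are simple
over the affine algebra of $\mathfrak{so}(2m)$. They are not isomorphic, since
their highest weights differ modulo $p$.

A submodule of $\mathcal F_i$ therefore has the form
$\mathcal C_0\otimes M_0\oplus\mathcal C_1\otimes M_1$, with
$M_0\subseteq\mathcal B_i$ and $M_1\subseteq\mathcal B_{1-i}$. It is stable under
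the elements $\sum_ru_r\otimes w_{-r}$ of $\dot\g$, where $u\in V'$ and $w\in V''$.
Given $r$ and $s\in\{0,1\}$, choose $u$ and a homogeneous $x\in\mathcal C_s$ with
$u_rx\ne0$. The vectors $u_{r'}x$ have distinct degrees, so
$w_{-r}M_s\subseteq M_{1-s}$. Hence $M_0\oplus M_1$ is stable under all modes of
$V''$. But $\mathcal B_0\oplus\mathcal B_1$ is simple as a $\Z_2$-graded module over
these modes, because each even variable occurs in it with exponent less than $p$.
So the submodule is $0$ or $\mathcal F_i$.
\end{proof}

\end{document}
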